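\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newenvironment{dem}{\begin{proof}[\bf Proof]}{\end{proof}}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{propos}[theorem]{\bf Proposition}
\newtheorem{claim}[theorem]{\bf Claim}
\theoremstyle{definition}
\newtheorem{oss}[theorem]{\bf Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Oc}{\mathcal O}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Betti Numbers of Almost Complex Manifolds]{THE TOTAL BETTI NUMBER OF AN ALMOST COMPLEX MANIFOLD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we prove that a closed almost complex manifold of dimension $2n$ with nonzero Euler characteristic has total Betti number at least $(1/4-o(1))n$. As a consequence, a positive integer is the total Betti number of compact complex, or almost complex, manifolds in infinitely many dimensions exactly when it is a multiple of $4$.
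\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the order of growth of the smallest total Betti number $\beta(M)=\dim H^*(M;\Q)$ of a closed almost complex manifold $M$ of dimension $2n$ with $\chi(M)\neq0$. It is linear in $n$, as for K\"ahler manifolds (Theorem \ref{final}).

The problem of how small $\beta(M)$ can be goes back to Sullivan, who conjectured that $\beta(M)\geq4$ for compact complex manifolds with $n\geq3$. For almost complex manifolds the value $2$ occurs only if $n=1,3$ (see \cite{AM}, and \cite{BS} for spheres). After the partial result of Albanese and Milivojevi\'c \cite{AM}, Hu \cite{Hu} and Su \cite{Su} proved that the value $3$ occurs only if $n=2$. Hopf manifolds have $\beta=4$ and $\chi=0$ in every dimension. To our knowledge it was open whether $\beta(M)$ must grow with $n$ when $\chi(M)\neq0$, and even whether $\beta(M)=5$ is possible in infinitely many dimensions.

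The arguments of \cite{AM,Hu,Su}, like the divisibility result in \cite[Proposition 4]{DG}, apply Riemann--Roch integrality when at most two Chern numbers can be nonzero. We use the same integrality, but we work by induction along the degrees in which $M$ has cohomology. The inductive step rests on one fact. The image of $K$-theory in rational cohomology is glued from its graded pieces, and the denominators of the gluing divide products of differences of eigenvalues of an Adams operation (Lemma \ref{glue}). This use of Adams operations is in the tradition of \cite{AA,Hub}. When there are few degrees, the denominators are too small to cancel the factorials that relate Chern classes to the Chern character.

We treat two ranges. If the even cohomology occupies $b+1$ degrees and $n/b\to\infty$, we find
$$
\log|\chi(M)|\geq n\left(\log\frac nb-1-o(1)\right),
$$
and this is sharp (Theorem \ref{stirling}). If its dimension is at most $(1/4-\eps)n$, then $\chi(M)$ is divisible by an exponentially large power of $3$ (Proposition \ref{quarter}). We do not determine the best constant in the linear bound for $\beta(M)$. It lies between $1/4$ and the value $1$ given by $\CP^n$.

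\section{Algebraic lemmas}

We collect three lemmas which involve no topology.

Let $\ell$ be a prime and let $v=v_\ell$ be the $\ell$-adic valuation. Let $g=3$ if $\ell=2$, let $g=2$ if $\ell=3$, and let $g$ be a positive primitive root modulo $\ell^2$ otherwise. For $m\geq1$ set $\delta(m)=v(g^m-1)$. For odd $\ell$ we have
\begin{equation}\label{delta}
\delta(m)=\#\{s\geq1 : (\ell-1)\ell^{s-1}\text{ divides } m\}.
\end{equation}
For $\ell=2$ the left side exceeds the right side by at most $1$.

Fix a set of integers $D=\{0=d_0<d_1<\dots<d_b=n\}$ with $b\geq1$. For $d\leq d'$ in $D$ set
$$
t(d,d')=\#\bigl(D\cap[d,d')\bigr),\qquad
w(d,d')=\sum_{e\in D\cap[d,d')}\delta(d'-e).
$$
Let $C_\ell(d,d')$ be the maximum of $\sum_i w(e_{i-1},e_i)$ over all chains $d=e_0<e_1<\dots<e_r=d'$ in $D$. Concatenating chains gives
\begin{equation}\label{super}
C_\ell(d,d')+C_\ell(d',d'')\leq C_\ell(d,d'').
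\end{equation}

Let $A$ be a commutative graded $\Q_\ell$-algebra with $A_d=0$ for $d\notin D$. We write $x_d$ for the component of degree $d$ of $x\in A$. Let $\psi$ act on $A_d$ as multiplication by $g^d$, and let $L\subset A$ be a $\Z_\ell$-subalgebra with $\psi(L)\subset L$. The leading terms
$$
\Oc_d=\{x_d : x\in L\cap A_{\geq d}\}
$$
form a graded $\Z_\ell$-subalgebra $\Oc=\bigoplus_d\Oc_d$ of $A$.

\begin{lemma}\label{glue}
Let $x\in L$ with $x_0=0$, let $d\leq d'$ be in $D$, and let $j_1,\dots,j_r$ be positive integers with sum $d'-d$. Then
$$
\Oc_d\cdot x_{j_1}\cdots x_{j_r}\subset \ell^{-C_\ell(d,d')}\,\Oc_{d'}.
$$
\end{lemma}

\begin{dem}
Let $u\in L\cap A_{\geq d}$, and apply to it the product of the operators $\psi-g^e$ for $e\in D\cap[d,d')$. The result lies in $L\cap A_{\geq d'}$, and its component of degree $d'$ is $\prod_e(g^{d'}-g^e)\,u_{d'}$. Therefore
\begin{equation}\label{project}
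u_{d'}\in\ell^{-w(d,d')}\Oc_{d'}.
\end{equation}

The product in the statement is zero unless all the numbers $d+j_1+\dots+j_i$ lie in $D$. By (\ref{super}) it is thus enough to treat $r=1$. We use induction on $j=d'-d$. Take $y\in L\cap A_{\geq d}$. Then
$$
y_d\,x_j=(yx)_{d'}-\sum_{e\in D,\ d<e<d'}y_e\,x_{d'-e}.
$$
The first term on the right lies in $\ell^{-w(d,d')}\Oc_{d'}$ by (\ref{project}). In the other terms we have $y_e\in\ell^{-w(d,e)}\Oc_e$ by (\ref{project}), and $\Oc_e\,x_{d'-e}\subset\ell^{-C_\ell(e,d')}\Oc_{d'}$ by induction. Both $w(d,d')$ and $w(d,e)+C_\ell(e,d')$ are at most $C_\ell(d,d')$.
\end{dem}

\begin{oss}
We will apply Lemma \ref{glue} to the even cohomology of $M$, with $L$ the image of $K$-theory and $x$ the reduced Chern character of the tangent bundle. Each element of $D$ contributes at most one term to $C_\ell(d,d')$, however many factors there are.
\end{oss}

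The second lemma bounds these denominators.

\begin{lemma}\label{cost}
{\rm (a)} We have $C_3(d,d')\leq t(d,d')+(d'-d)/4$.

{\rm (b)} Suppose that $\gamma=n/b\geq3$, and set $B=\gamma\log\gamma$. Then
$$
\sum_{\ell\leq B}C_\ell(0,n)\log\ell=O\bigl(n\gamma^{-1/5}\log\gamma\bigr),
$$
with an absolute implied constant.
\end{lemma}

\begin{dem}
(a) The differences $d'-e$ in $w(d,d')$ are distinct positive integers, at most $d'-d$. In (\ref{delta}), the value $s=1$ contributes at most $t(d,d')$. The values $s\geq2$ contribute at most $\sum_{s\geq2}(d'-d)/(2\cdot3^{s-1})=(d'-d)/4$. This bound for $w$ is additive along chains.

(b) For each $\ell$ fix a chain which attains $C_\ell(0,n)$. For $e\in D\setminus\{n\}$ let $e^+$ be the first member of this chain larger than $e$. Let $N(\ell,s)$ be the number of $e$ for which $q=(\ell-1)\ell^{s-1}$ divides $e^+-e$. By (\ref{delta}) we have $C_\ell(0,n)=\sum_sN(\ell,s)$, up to an error of at most $b$ when $\ell=2$.

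For each $e$ counted by $N(\ell,s)$, let $e'$ be the next element of $D$ congruent to $e$ modulo $q$. Then $e'\leq e^+$, and the intervals $[e,e')$ are pairwise disjoint. In particular $N(\ell,s)\leq\min(b,2n/\ell^s)$. The sum of $\log\ell$ over the prime powers $\ell^s\leq X$ with $s\geq2$ is $O(\sqrt X)$. By partial summation, the terms with $s\geq2$ contribute $O(b\sqrt\gamma)$.

Now take $s=1$ and $T=\lceil\gamma^{1/5}\rceil$. For each $\ell$, at most $b/T$ of the intervals $[e,e')$ contain more than $T$ elements of $D$. By Chebyshev's estimate these contribute $O(bB/T)$ in all. Every other interval is of the form $[d_i,d_{i+u})$ with $u\leq T$. There are at most $Tb$ such intervals, and their lengths add up to at most $T^2n$. An interval of length $m$ can occur only when $\ell-1$ divides $m$, hence for at most $2\sqrt m$ primes. By the Cauchy--Schwarz inequality, these intervals contribute at most $2\sqrt{T^3bn}\,\log B$.

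Each contribution is $O(b\gamma^{4/5}\log\gamma)$, as required.
\end{dem}

For $\ell=3$ we set $\phi(j)=v(j)+1/2$.

\begin{lemma}\label{gain}
Let $\ell=3$. There is an absolute constant $\alpha>0$ such that, for all $m\geq4$ and all positive multiples $j$ of $m$,
$$
v(j!)-\sum_{0<e<j,\ m\mid e}\delta(j-e)\geq\phi(j)+\alpha j.
$$
\end{lemma}

\begin{dem}
Let $m'=\operatorname{lcm}(2,m)$ and $s=\lfloor(j-1)/m'\rfloor$. Only even differences contribute to the sum, so it equals
$$
\mu=s\bigl(1+v(m')\bigr)+v(s!).
$$
Since $j-sm'$ is a positive multiple of $m$, we have $j-1\geq sm'+3$. Hence $(m'!)^s\,s!\,3!$ divides $(j-1)!$. As $m'\geq4$, we have $v(m'!)\geq1+v(m')$, and so $v((j-1)!)\geq\mu+1$. On the other hand $\mu\leq(3/2+v(m'))j/m'\leq5j/12$. Thus
$$
v(j!)-\mu-\phi(j)=v((j-1)!)-\mu-\tfrac12\geq\max\left(\tfrac12,\ \tfrac j{12}-O(\log j)\right),
$$
which proves the lemma.
\end{dem}

\section{The Euler characteristic}

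Let $M$ be a closed almost complex manifold of dimension $2n>0$, and let $\chi=\chi(M)$. From now on
$$
A_d=H^{2d}(M;\Q_\ell),\qquad D=\{d : A_d\neq0\}=\{d_0<\dots<d_b\}.
$$
We call the numbers $\gamma_i=d_i-d_{i-1}$ the gaps of $M$. Their average is $\gamma=n/b$. Let $L$ be the $\Z_\ell$-span of $\ch(K^0(M))$. It is stable under $\psi$, which is induced by the Adams operation $\psi^g$.

The theorem of Atiyah and Hirzebruch \cite{AH} states that $\int_M\ch(\xi)\operatorname{Td}(M)$ is an integer for every $\xi\in K^0(M)$. For $y\in A_n$ we have $y\operatorname{Td}(M)=y$, so
\begin{equation}\label{integral}
\int_M\Oc_n\subset\Z_\ell.
\end{equation}
No hypothesis on the torsion in $H^*(M;\Z)$ is needed here.

Let $\theta_1,\dots,\theta_n$ be the Chern roots of $TM$, and set
$$
p_j=\sum_i\theta_i^j,\qquad x=\ch(TM)-n\in L,
$$
so that $x_j=p_j/j!$. Every symmetric polynomial in the elements $u_i=\exp(\theta_i)-1$ with coefficients in $\Z_\ell$ belongs to $L$. Taking leading terms, we see that $p_j$ and the Chern class $c_j$ lie in $\Oc_j$. Expanding $p_j=\sum_i\log(1+u_i)^j$ up to degree $n$, we also find
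\begin{equation}\label{pure}
\ell^{\,j\lceil\log_\ell n\rceil}\,p_j\in L.
\end{equation}

For a partition $\lambda$ with $k_j$ parts equal to $j$, write $p_\lambda=\prod_jp_j^{k_j}$ and $z_\lambda=\prod_jj^{k_j}k_j!$. Newton's identities read
\begin{equation}\label{newton}
\sum_dc_ds^d=\exp\Bigl(\sum_{j\geq1}(-1)^{j-1}\frac{p_js^j}{j}\Bigr)=\sum_\lambda\pm\frac{p_\lambda}{z_\lambda}s^{|\lambda|}.
\end{equation}

\begin{propos}\label{div}
For every prime $\ell$ we have
$$
v(\chi)\geq\sum_{i=1}^bv\bigl((\gamma_i-1)!\bigr)-\frac b{\ell-1}-C_\ell(0,n).
$$
\end{propos}

\begin{dem}
By (\ref{newton}),
$$
\chi=\int_Mc_n=\sum_{|\lambda|=n}\pm\frac{\prod_i(\lambda_i-1)!}{\prod_jk_j!}\int_Mx_{\lambda_1}x_{\lambda_2}\cdots.
$$
By Lemma \ref{glue} and (\ref{integral}), each integral has valuation at least $-C_\ell(0,n)$. If it is nonzero, all the partial sums of $\lambda$ lie in $D$, so the parts of $\lambda$ are obtained by grouping consecutive gaps. Then $\prod_i(\gamma_i-1)!$ divides $\prod_i(\lambda_i-1)!$. Moreover $\lambda$ has at most $b$ parts, whence $v(\prod_jk_j!)\leq b/(\ell-1)$.
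\end{dem}

This already gives a linear bound in every dimension.

\begin{propos}\label{explicit}
If $\chi\neq0$, then $\beta(M)>n/24$.
\end{propos}

\begin{dem}
Since $\beta(M)>b$, we may assume $\gamma\geq24$. The sum of the digits of $j-1$ in base $3$ is at most $2\log_3j$, so $v_3((j-1)!)\geq(j-1)/2-\log_3j$. From Proposition \ref{div}, Lemma \ref{cost}(a) and the concavity of the logarithm we get
$$
v_3(\chi)\geq b\left(\frac\gamma4-2-\log_3\gamma\right)\geq\frac{b\gamma}{24}=\frac n{24}.
$$
Hence $\beta(M)\geq|\chi|\geq3^{n/24}>n/24$.
\end{dem}

\section{The first range}

\framebox{$\gamma=n/b\to\infty$}

\medskip

In this range we use all the primes up to $B=\gamma\log\gamma$.

\begin{claim}\label{gaps}
If $\gamma$ is larger than an absolute constant, then for every integer $j\geq1$
$$
\sum_{\ell\leq B}v_\ell\bigl((j-1)!\bigr)\log\ell\geq(j-1)\log\gamma-\gamma.
$$
\end{claim}

\begin{dem}
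If $j\leq B$, the left side is $\log(j-1)!$, and $\gamma^{j-1}/(j-1)!\leq\exp(\gamma)$. If $j>B$, the left side is at least $\sum_{\ell\leq B}(j/\ell-1)\log\ell$. By the estimates of Mertens and Chebyshev this is $j(\log B-O(1))$, which exceeds $j\log\gamma$ for large $\gamma$.
\end{dem}

For the examples we need the following criterion of Sutherland \cite{Sut}: a closed connected oriented manifold of dimension $2n$ is almost complex if it has a stable complex structure whose Chern number $c_n$ equals the Euler characteristic.

\begin{theorem}\label{stirling}
Let $M$ be a closed almost complex manifold of dimension $2n$ with $\chi\neq0$ and with average gap $\gamma$. Then, as $\gamma\to\infty$,
$$
\log|\chi|\geq n\left(\log\gamma-1-O\bigl(\gamma^{-1/5}\log\gamma\bigr)\right),
$$
uniformly in $M$ and $n$.

Conversely, for every odd $\gamma$ and every even $b\geq2$, there is such a manifold with $b$ gaps equal to $\gamma$ and with $\chi=\beta=2^b(\gamma-1)!^{\,b}$. So the terms $\log\gamma-1$ cannot be improved, for either $|\chi|$ or $\beta$.
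\end{theorem}

\begin{dem}
Multiply the inequality of Proposition \ref{div} by $\log\ell$ and sum over $\ell\leq B$. By Claim \ref{gaps}, the first term gives at least $(n-b)\log\gamma-n$. The second term gives $O(b\log\gamma)$. The third is bounded by Lemma \ref{cost}(b). This proves the lower bound.

Let $\gamma$ be odd, and let $N$ be the connected sum of $2(\gamma-1)!^2-1$ copies of $S^{2\gamma}\times S^{2\gamma}$. It is stably parallelizable, and $\chi(N)=\beta(N)=4(\gamma-1)!^2$. Let $u,u'\in H^{2\gamma}(N;\Z)$ be pulled back from the two spheres in one summand, with $\int_Nuu'=1$. By Bott periodicity there is $\eta\in K^0(N)$ with $\ch(\eta)=u+u'$.

The class $\xi=\eta-\overline\eta$ has trivial underlying real class, so it defines a stable complex structure on $N$. Since $\gamma$ is odd, $\ch(\xi)=2(u+u')$. By (\ref{newton}) the total Chern class of $\xi$ is $\exp\bigl(2(\gamma-1)!\,(u+u')\bigr)$, whose integral is $\chi(N)$. Hence $N$ is almost complex, and $M=N^{b/2}$ has the stated invariants. The last assertion follows from Stirling's formula.
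\end{dem}

\section{The second range}

\framebox{$\dim H^{2*}(M;\Q)\leq(1/4-\eps)n$}

\medskip

Here we use only the prime $\ell=3$.

\begin{propos}\label{quarter}
For every $\eps>0$ there is $\omega>0$ with the following property. If $n$ is large and $\dim A\leq(1/4-\eps)n$, then $v_3(\chi)>\omega n$.
\end{propos}

The proof occupies this section up to the final theorem. Choose an integer $J\geq10$ so large that $\omega=(1+\log_3J)/J$ satisfies
$$
8\omega\leq\eps,\qquad\omega<\alpha\eps,
$$
where $\alpha$ is the constant of Lemma \ref{gain}. Implied constants may now depend on $J$, and $n$ is large in terms of $J$ and $\eps$. We suppose that $v(\chi)\leq\omega n$ and derive a contradiction.

For a partition $\lambda$ set $\phi(\lambda)=\sum_i\phi(\lambda_i)$, so that $v(z_\lambda)\leq\phi(\lambda)$. For $j>J$ we have
\begin{equation}\label{omega}
\phi(j)\leq\omega j,\qquad v(j!)\geq(1/2-\omega)j.
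\end{equation}
We call a part of a partition small if it is at most $J$, and large otherwise. Define classes $c'_d\in A_d$ by keeping only the small parts in (\ref{newton}):
$$
\sum_dc'_ds^d=\exp\Bigl(\sum_{j\leq J}(-1)^{j-1}\frac{p_js^j}j\Bigr)
=\Bigl(\sum_dc_ds^d\Bigr)\exp\Bigl(\sum_{j>J}(-1)^{j}\frac{p_js^j}j\Bigr).
$$
The last expression and (\ref{omega}) show that
\begin{equation}\label{trunc}
3^{\lfloor\omega n\rfloor}c'_d\in\Oc_d.
\end{equation}
In the other direction, $c_n$ is the sum of the terms $\pm c'_d\,p_\nu/z_\nu$, where $\nu$ has only large parts and $d+|\nu|=n$. For one of these terms we must have
\begin{equation}\label{witness}
v\Bigl(\int_Mc'_d\,p_\nu\Bigr)\leq2\omega n.
\end{equation}
We fix such $d$ and $\nu$. In particular $d\in D$.

\bigskip

{\bf The large parts}

\medskip

We have $p_\nu=\prod_i\nu_i!\,x_{\nu_i}$. We apply Lemma \ref{glue} and Lemma \ref{cost}(a) between the degrees $d$ and $n$. Together with (\ref{integral}), (\ref{omega}), (\ref{trunc}) and (\ref{witness}), this gives
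$$
2\omega n\geq-\omega n+\Bigl(\frac12-\omega\Bigr)(n-d)-t(d,n)-\frac{n-d}4.
$$
Thus $t(d,n)\geq(n-d)/4-4\omega n$. Since $t(0,d)+t(d,n)=b\leq(1/4-\eps)n$, we obtain
\begin{equation}\label{sparse}
t(0,d)\leq\frac d4-\frac{\eps n}2.
\end{equation}
In particular $d\geq2\eps n$.

\bigskip

{\bf The small parts}

\medskip

We now show that (\ref{sparse}) forces $c'_d$ to be highly divisible. Set $K=J^3$. For a nonempty set $E\subset\{1,\dots,J\}$ let $\sigma_E=\prod_{e\in E}x_e^K$.

\begin{claim}\label{vanish}
Suppose that $\gcd E\leq3$. Let $\rho$ be a partition with only small parts and with $|\rho|\geq d-\eps n$. Then $\sigma_E\,p_\rho=0$.
\end{claim}

\begin{dem}
Let $r=\lfloor(d-\eps n)/(K+J)\rfloor$. From the parts of $\rho$ we can form $r$ disjoint groups, each with sum in $[K,K+J)$. Let $0=s_0<\dots<s_r\leq d$ be the partial sums of the groups.

By Schur's bound in the Frobenius problem \cite{Br}, every multiple $a$ of $\gcd E$ with $a\geq J^2$ is a nonnegative integer combination of the elements of $E$. If $a<K$, it is therefore the degree of a monomial dividing $\sigma_E$.

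Suppose that $\sigma_Ep_\rho\neq0$. Then every monomial dividing it is nonzero, so $s_i+a\in D$ for all these $a$ and all $i<r$. These numbers are distinct and smaller than $d$. Hence, for large $n$,
$$
t(0,d)\geq r\left\lfloor\frac{K-J^2}3\right\rfloor\geq\frac{d-\eps n}4,
$$
which contradicts (\ref{sparse}).
\end{dem}

\begin{claim}\label{split}
For each $j\leq J$ there are an integer $h=O(\sqrt n)$ and a decomposition $p_j^{h}=\sum_Ey_E$ in $A_{jh}$, indexed by the subsets $E$ of $\{1,\dots,J\}$ containing $j$, with the following properties.

{\rm (i)} The class $y_E$ is a multiple of $\sigma_E$.

{\rm (ii)} If $\gcd E\geq4$ and $k\geq0$, then $y_E\,p_j^k\in3^a\Oc$ for some integer
$$
a\geq(h+k)\bigl(\phi(j)+\alpha j\bigr)-O(\sqrt n\log n),
$$
where the implied constant does not depend on $k$.
\end{claim}

\begin{dem}
Let $q=3^{j\lceil\log_3n\rceil}p_j$, which lies in $L$ by (\ref{pure}). Fix $e\leq J$ with $e\neq j$. The elements $X=x_e^j$ and $Y=q^e$ have the same degree. There are more than $\dim A$ monomials in two variables of degree at most $2\sqrt n$. So $F_e(X,Y)=0$ for some nonzero binary form $F_e$ over $\Q_3$ of degree at most $2\sqrt n$.

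Over $\overline\Q_3$, each linear factor of $F_e$ is proportional either to $X-\zeta Y$ with $v(\zeta)\geq0$, or to $Y-\zeta X$ with $v(\zeta)>0$. Both collections of factors are Galois invariant. After scaling we can therefore write $F_e=F'_eF''_e$, where both forms have coefficients in $\Z_3$, the form $F'_e$ is monic in $X$, and $F''_e$ is monic in $Y$. If $F''_e$ has degree $f$, then $Y^f-F''_e$ is divisible by $X$. Raising to the power $K$ gives
$$
Y^{fK}=G_e\,F''_e+H_e\,X^K
$$
for some forms $G_e,H_e$ over $\Z_3$.

We multiply these identities for all $e\neq j$, multiply by $x_j^K$, and rescale so that the left side is a power $p_j^h$. Then $h=O(\sqrt n)$. Expanding the product gives $p_j^h=\sum_Ey_E$, where $y_E$ is the term which takes $H_eX^K$ for $e\in E\setminus\{j\}$ and $G_eF''_e$ for $e\notin E$. This proves (i). It also shows that
\begin{equation}\label{monic}
y_E\,F'_e(x_e^j,q^e)=0\qquad\text{for }e\leq J,\ e\notin E.
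\end{equation}
Moreover $y_E$ is a polynomial of degree $O(\sqrt n)$ in $x_1,\dots,x_J$, whose coefficients have valuation at least $-O(\sqrt n\log n)$.

Let $L_E$ be the ring generated by $L$ and the classes $x_e$ with $e\leq J$, $e\notin E$. The polynomial $F'_e(x_e^j,q^e)$ is monic in $x_e$, has degree $O(\sqrt n)$, and has coefficients in $L$. By (\ref{monic}), the $L$-module $y_EL_E$ is thus spanned by the products of $y_E$ with monomials of degree $O(\sqrt n)$ in $x_1,\dots,x_J$. By (\ref{pure}) there is an integer $R=O(\sqrt n\log n)$ such that
\begin{equation}\label{bounded}
3^R\,y_E\,L_E\subset L.
\end{equation}

Now suppose that $m=\gcd E\geq4$. Note that $m$ divides $j$. Consider
$$
x'=\prod_{0<e<j,\ m\mid e}(\psi-2^e)\,x\in L.
$$
Each component $x'_e$ is an integer multiple of $x_e$. For $e<j$ it vanishes if $m$ divides $e$, and in particular if $e\in E$. Hence $y=x'-\sum_{e<j}x'_e$ lies in $L_E\cap A_{\geq j}$. By Lemma \ref{gain}, its leading term is a unit multiple of $3^{-a_0}p_j$ with $a_0\geq\phi(j)+\alpha j$.

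By (\ref{bounded}) we have $3^Ry_Ey^k\in L$. Taking the leading term gives $y_Ep_j^k\in3^{a_0k-R}\Oc$. Since $h=O(\sqrt n)$, this proves (ii).
\end{dem}

We can now finish the proof of Proposition \ref{quarter}. Let $\rho$ be a partition of $d$ with only small parts, and write $p_\rho=\prod_{j\leq J}p_j^{k_j}$. For each $j$ such that $k_j$ is at least the corresponding integer $h$, we substitute
$$
p_j^{k_j}=\sum_Ey_E\,p_j^{k_j-h}.
$$
The remaining factors lie in $\Oc$ and have total degree $O(\sqrt n)$.

Expand the product. A term which involves a set $E$ with $\gcd E\leq3$ is a multiple of $\sigma_Ep_{\rho'}$, where $\rho'$ has only small parts and $|\rho'|\geq d-O(\sqrt n)$. It vanishes by Claim \ref{vanish}. To all the other terms we apply Claim \ref{split}(ii). We conclude that $p_\rho\in3^a\Oc_d$ with
$$
a\geq\phi(\rho)+\alpha d-O(\sqrt n\log n).
$$
The class $c'_d$ is the sum of the terms $\pm p_\rho/z_\rho$, and $v(z_\rho)\leq\phi(\rho)$. Since $p_\nu\in\Oc_{n-d}$ and $d\geq2\eps n$, it follows from (\ref{integral}) that
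$$
v\Bigl(\int_Mc'_d\,p_\nu\Bigr)\geq2\alpha\eps n-O(\sqrt n\log n).
$$
As $\omega<\alpha\eps$, this contradicts (\ref{witness}) for large $n$. Proposition \ref{quarter} is proved.

\bigskip

Putting the bounds together, we arrive at the main result.

\begin{theorem}\label{final}
{\rm (a)} Let $M$ be a closed almost complex manifold of dimension $2n$ with $\chi(M)\neq0$. Then $\beta(M)>n/24$. For every $\eps>0$, if $n$ is large enough in terms of $\eps$, then
$$
\beta(M)>\left(\frac14-\eps\right)n.
$$

{\rm (b)} A positive integer is the total Betti number of closed almost complex manifolds in infinitely many dimensions if and only if it is divisible by $4$. The same holds for compact connected complex manifolds.
\end{theorem}

\begin{dem}
(a) The first bound is Proposition \ref{explicit}. If $\beta(M)\leq(1/4-\eps)n$ and $n$ is large, Proposition \ref{quarter} gives $\beta(M)\geq|\chi(M)|>3^{\omega n}>n$, a contradiction.

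(b) By Poincar\'e duality, the odd cohomology of a closed oriented manifold of even dimension has even dimension. If $\chi(M)=0$, then $\beta(M)$ is twice that dimension, so it is divisible by $4$. Hence a value $\beta$ not divisible by $4$ forces $\chi(M)\neq0$, and by (a) it occurs only for $n<24\beta$.

Conversely, the product of a Hopf manifold $S^1\times S^{2m+1}$ with $\CP^{k-1}$ is a compact connected complex manifold with total Betti number $4k$, for every $m\geq1$.
\end{dem}

\end{document}
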